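\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\numberwithin{equation}{subsection}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Dcris}{\DD_{\mathrm{cris}}}
\newcommand{\BF}{\textup{BF}}
\newcommand{\HIw}{H^1_{\mathrm{Iw}}}
\newcommand{\Qab}{\QQ^{\mathrm{ab}}}
\newcommand{\Lgeom}{L_p^{\mathrm{geom}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Gal}{Gal}
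\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cor}{cor}

\begin{document}

\title[Rank 2 Beilinson--Flach elements]{The rank 2 Beilinson--Flach element without Kolyvagin derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ and $g$ be eigenforms, both non-ordinary at $p$. B\"uy\"ukboduk, Lei, Loeffler and Venkat showed, under non-vanishing and big image hypotheses, that the four Beilinson--Flach classes of $f\otimes g$ are contractions of one element in the exterior square of Iwasawa cohomology. Their proof rests on the Euler system machine with local conditions at $p$. We replace the machine by a short computation in the Brauer group of $\QQ$, which involves only the classes of prime tame level and no derivative classes. The one assumption needed on the Galois image is absolute irreducibility.
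\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The setting}
Our assumptions are those of \cite{BLLV}. Let $p$ be an odd prime, and fix embeddings of $\overline{\QQ}$ in $\mathbb{C}$ and $\mathbb{C}_p$. Let $f,g$ be normalised cuspidal newforms of weights $k_f+2,\ k_g+2\ge2$ and levels $N_f,N_g$ prime to $p$. We suppose that each $h\in\{f,g\}$ is non-ordinary at $p$, and that the roots $\alpha_h,\beta_h$ of its Hecke polynomial at $p$ are distinct.

The coefficient field $E$ is a finite extension of $\Qp$ containing these roots and the Fourier coefficients, and $\cO$ is its ring of integers. Let $V_h$ be Deligne's representation attached to $h$, and $R_h\subset V_h$ a stable lattice. We put $T=R_f^*\otimes R_g^*$ and $V=T[1/p]$. Finally, $\Lambda\subset\cH$ denote the Iwasawa algebra and the distribution algebra of $\Gamma=\Gal(\QQ(\mu_{p^\infty})/\QQ)$.

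\subsection{Main results}

\subsubsection*{The rank 2 element}
For $\lambda,\mu\in\{\alpha,\beta\}$, Loeffler and Zerbes \cite{LZ1} attach to the $p$-stabilisations $f_\lambda,g_\mu$ a Beilinson--Flach class
\[ \BF_{\lambda,\mu,1}\in\cH\otimes_\Lambda\HIw(\QQ(\mu_{p^\infty}),T). \]
The pair $(\lambda,\mu)$ also determines a component $\Phi_{\lambda\mu}$ of the Perrin-Riou regulator. This is an $\cH$-valued functional on the same module, and it acts on the exterior square by contraction:
\[ \Phi(x\wedge y)=\Phi(x)y-\Phi(y)x. \]
There are moreover four $p$-adic $L$-functions in $\cH$,
\begin{equation}\label{eq:four}
 L_p(f_\alpha,g),\quad L_p(f_\beta,g),\quad L_p(g_\alpha,f),\quad L_p(g_\beta,f).
\end{equation}
All these objects are recalled in \S\ref{S:review}.

\begin{lthm}\label{thm:A}
Assume that $V$ is absolutely irreducible, and that at least three of the functions \eqref{eq:four} are non-zero-divisors. Then there is a unique
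\[ \BF_1\in\Frac\cH\otimes_\Lambda\bigwedge\nolimits^2\HIw(\QQ(\mu_{p^\infty}),T) \]
such that $\Phi_{\lambda\mu}(\BF_1)=\BF_{\lambda,\mu,1}$ for all $\lambda,\mu$. Consequently, for any two pairs $(\lambda,\mu)$ and $(\lambda',\mu')$,
\[ \Phi_{\lambda'\mu'}(\BF_{\lambda,\mu,1})=-\Phi_{\lambda\mu}(\BF_{\lambda',\mu',1}). \]
\end{lthm}

This contains Theorem A of \cite{BLLV} in its precise form (Theorem 3.9.1 there, including the ``extra'' anti-symmetry), which goes towards a conjecture of \cite[\S8]{LLZ1}. In \cite{BLLV} it is also assumed that some $\tau\in G_{\QQ(\mu_{p^\infty})}$ satisfies $\dim V/(\tau-1)V=1$; we have no need of this. The conditional results of that paper on main conjectures are not considered here.

\subsubsection*{Tame norms}
The substance of Theorem \ref{thm:A} is that the Iwasawa cohomology has rank at most 2. By global duality, this reduces to showing that a suitable twist $W$ of $V$ has no non-trivial extension by $E(1)$ which splits at all the bad primes. The norm relations tell us that a Beilinson--Flach class, multiplied by the Euler factor at $\ell$, is a norm from $\QQ(\mu_\ell)$, with denominator independent of $\ell$. We call such a class a \emph{tame norm} (Definition \ref{def:tame}).

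For a finite set of primes $S\ni p$, let $G_S$ be the Galois group of the maximal extension of $\QQ$ unramified outside $S$ and $\infty$. Let $\chi$ be the cyclotomic character.

\begin{lthm}\label{thm:B}
Let $W$ be an irreducible $E$-linear representation of $G_S$. Assume that there are $\gamma,\delta\in G_S$ such that:
\begin{enumerate}
 \item[(a)] $\chi(\gamma)=1$, and $\gamma-1$ is invertible on $W$;
 \item[(b)] $\delta$ has no eigenvalue in common on the $\Qp$-vector spaces $W$ and $\End_E(W)\oplus W^*(1)$.
\end{enumerate}
If $H^1(G_S,W)$ contains a non-zero tame norm, then the map
\[ H^1(G_S,W^*(1))\lra\bigoplus_{q\in S}H^1(\QQ_q,W^*(1)) \]
is injective.
\end{lthm}

For absolutely irreducible $V$, conditions (a) and (b) hold for almost all Tate twists. The proof of Theorem \ref{thm:B}, given in \S\ref{S:tame}, runs as follows. The tame norm lifts to any locally split extension $X$ of $W$ by $E(1)$. Brauer reciprocity shows that the lifted cocycle is a coboundary on every element acting like $\gamma$. If $X$ is non-split, the cocycle must then factor through the image of Galois in $\GL(X)$, and (b) excludes this.

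\subsection{Earlier work}
The outline of our proof of Theorem \ref{thm:A}, a rank bound followed by linear algebra, is that of \cite[\S3.9]{BLLV}, where it is also remarked that three $L$-functions suffice. The rank bound is obtained there by repeating the Selmer group argument of \cite[Theorem 8.2.1, Corollary 8.3.2]{LZ1}. That argument needs two of the four Euler systems, their Kolyvagin derivatives at composite levels, the finite--singular comparison and the inductive choice of primes from \cite{Rubin}, and control of the derivative classes at $p$. (A refinement is developed in \cite{LZ2}, with stronger conclusions about Selmer groups.) Section \ref{S:tame} replaces all of this. We also do not use the freeness of Iwasawa cohomology, or the injectivity of either the regulator or localisation at $p$. What we take from \cite{LZ1} is the construction of the classes and their relation to $L$-values, as \cite{BLLV} does. No result proved in \cite{BLLV} is assumed.

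The closest precedent for Theorem \ref{thm:B} is \cite[Theorem I]{Xu}, which builds on work of Fan--Wan and of OpenAI (see \cite[\S1.7]{Xu}). The idea of removing $\tau$ by taking cup products with a character of prime conductor appears there. That theorem requires the residual representation to be absolutely irreducible, and the classes to be bounded in the cyclotomic tower. Neither is available here. Its proof uses Bockstein matrices of Iwasawa complexes over group rings, whereas we work with one cocycle in one finite-dimensional representation.

Three older ideas also enter. Hypothesis (a) occurs in \cite[\S9.1]{Rubin}. Proposition \ref{prop:key} is in the spirit of the vanishing of the tame heights of Mazur--Tate \cite{MT} on norms. Our use of (b) is a case of Serre's eigenvalue criterion \cite{SerreII}.

\section{Review on Beilinson--Flach elements}\label{S:review}

\subsection{Iwasawa cohomology and Perrin-Riou functionals}
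We abbreviate $\HIw=\HIw(\QQ(\mu_{p^\infty}),T)$; it is a finitely generated $\Lambda$-module. Each character $\eta$ of the torsion subgroup $\Delta\subset\Gamma$ gives an idempotent $e_\eta$. The ring $e_\eta\Lambda$ is a power series ring over $\cO$, and $e_\eta\cH$ is the domain of analytic functions on an open disc of characters. The powers of $\chi$ in this disc lie in a closed subdisc. Hence a non-zero element of $e_\eta\cH$ vanishes at only finitely many of them.

Fix the auxiliary integer $c>1$, prime to $6pN_fN_g$, on which the Beilinson--Flach classes depend. Except in \S\ref{S:tame}, the set $S$ consists of the primes dividing $cpN_fN_g$. For $j\in\ZZ$, Shapiro's lemma and the long exact cohomology sequence give an injection
\begin{equation}\label{eq:control}
 \HIw\otimes_{\Lambda,\chi^j}E\hookrightarrow H^1(G_S,V(-j)).
\end{equation}
We write $z(\chi^j)$ for the image of $z\in\cH\otimes_\Lambda\HIw$, and similarly over $\QQ(\mu_\ell)$.

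Since $h\in\{f,g\}$ is non-ordinary, neither $\varphi$-eigenline of $\Dcris(V_h)$ equals $\Fil^1$. As in \cite[\S3.5]{BLLV}, we take eigenvectors $v_{h,\alpha},v_{h,\beta}$ which lift the same (canonical) basis vector of $\Dcris(V_h)/\Fil^1$. Thus
\begin{equation}\label{eq:fil}
 v_{h,\alpha}-v_{h,\beta}\ \text{ is a basis of }\ \Fil^1\Dcris(V_h).
\end{equation}
With $\cL_V$ the Perrin-Riou regulator, the functionals of the introduction are
\[ \Phi_{\lambda\mu}(z)=\big\langle\cL_V(\loc_pz),\,v_{f,\lambda}\otimes v_{g,\mu}\big\rangle\in\cH. \]

We shall use two formal properties of the regulator (see for instance \cite[\S3.3]{LZ2}). With values taken over $\Frac\cH$, it is defined functorially for crystalline $(\varphi,\Gamma)$-modules of Hodge--Tate weights $\ge0$. Twisting the module by $\chi^k$ multiplies it by $\nabla(\nabla-1)\cdots(\nabla-k+1)$, where $\nabla\in\cH$ is given by $\nabla(\chi^j)=j$. This factor is a non-zero-divisor.

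\subsection{Norm relations}
For a representation $W$ of $G_S$ and a prime $\ell\notin S$, put
\[ P_\ell(W)=\det(1-\ell^{-1}\Frob_\ell\mid W)\in\cO, \]
where $\Frob_\ell$ is an arithmetic Frobenius. By $H^1(\QQ(\mu_\ell),-)$ we mean the cohomology of the corresponding open subgroup of $G_{S\cup\{\ell\}}$.

\begin{theorem}[Loeffler--Zerbes]\label{thm:norm}
Suppose that $H^0(\Qab,V)=0$. Fix $\lambda,\mu$ and $j\in\ZZ$. The Beilinson--Flach classes of prime level $\ell\notin S$ specialise to elements $\BF_{\lambda,\mu,\ell}(\chi^j)\in H^1(\QQ(\mu_\ell),V(-j))$ with
\[ \cor\BF_{\lambda,\mu,\ell}(\chi^j)=P_\ell(V(-j))\cdot\BF_{\lambda,\mu,1}(\chi^j). \]
They lie in the image of $H^1(\QQ(\mu_\ell),p^{-R}T(-j))$, for an integer $R$ independent of $\ell$.
\end{theorem}

These are the classes of \cite[Theorem 5.4.2]{LZ1}, with Euler factors adjusted by \cite[Lemma 7.3.2]{LLZ1}. For the bound on denominators, see \cite[Proposition 2.4.7 and Theorem 8.1.4(ii)]{LZ1}.

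\subsection{$p$-adic $L$-functions and reciprocity laws}
Fix $(\lambda,\mu)$. The $\varphi$-stable subspaces
\[ E\cdot v_{f,\lambda}\otimes v_{g,\mu}\ \subset\ v_{f,\lambda}\otimes\Dcris(V_g) \]
of $\Dcris(V^*)$ are dual to quotients $\DD^{--}$ and $\DD^{-\circ}$ of the $(\varphi,\Gamma)$-module of $V$. The kernel $\DD^{-+}$ of $\DD^{-\circ}\to\DD^{--}$ has rank one and Hodge--Tate weight $1+k_g$. Let $\cL^{-+}$ be the regulator of $\DD^{-+}(-1-k_g)$, transported to $\DD^{-+}$ by twisting. Let $\omega_g$ be a basis of $\Fil^1\Dcris(V_g)$, chosen independently of $\mu$.

Let $\cF,\cG$ be the Coleman families through $f_\lambda,g_\mu$, and $\Lgeom(\cF,\cG)$ their three-variable $p$-adic $L$-function \cite[Definition 9.1.1]{LZ1}, with the factor depending on $c$ retained. (In this subsection we may enlarge $E$ to contain the $N_fN_g$-th roots of unity.) Write $L_{\lambda\mu}\in\cH$ for its specialisation at $(f_\lambda,g_\mu)$. We shall see that $L_{\lambda\alpha}=L_{\lambda\beta}$. By definition $L_p(f_\lambda,g)$ is a non-zero constant multiple of this element, and $L_p(g_\mu,f)$ is obtained by exchanging $f$ and $g$.

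\begin{theorem}[Loeffler--Zerbes]\label{thm:LZ}\
\begin{enumerate}
 \item[(i)] The image of $\loc_p\BF_{\lambda,\mu,1}$ in $\HIw(\DD^{--})$ vanishes, so its image in $\HIw(\DD^{-\circ})$ comes from a class $z_{\lambda\mu}\in\HIw(\DD^{-+})$.
 \item[(ii)] We have $L_{\lambda\mu}=u_\lambda\,\langle\cL^{-+}(z_{\lambda\mu}),v_{f,\lambda}\otimes\omega_g\rangle$, where $u_\lambda\in(\Frac\cH)^\times$ is independent of $\mu$.
 \item[(iii)] Let $r,j$ be integers with $\frac{r+k_g+1}{2}\le j\le r$. Suppose that $\cF_r$ is the $p$-stabilisation of a newform $f_r$ of level prime to $p$ at the root $\lambda_r$, the other root being $\lambda_r'$. Then $\Lgeom(\cF,\cG)(r,k_g,j)$ is the product of
 \[ L(f_r,g,1+j)\prod_{\nu\in\{\alpha_g,\beta_g\}}\Big(1-\frac{p^j}{\lambda_r\nu}\Big)\Big(1-\frac{\lambda'_r\nu}{p^{1+j}}\Big) \]
 and an explicit factor independent of $\mu$.
\end{enumerate}
\end{theorem}

Parts (i) and (iii) are specialisations of \cite[Theorems 7.1.2 and 9.3.2]{LZ1}. Part (ii) is the specialisation of the definition of $\Lgeom$, which pairs the regulator of \cite[Theorem 7.1.4]{LZ1} with the vector $\eta_\cF\otimes\omega_\cG$ of \cite[\S6.4]{LZ1}. Here $\eta_\cF$ specialises to a non-zero multiple of $v_{f,\lambda}$, and $\omega_\cG$ to the differential attached to $g_\mu$. The representations of $g$ and $g_\mu$ are identified by the $p$-stabilisation map, which sends the form $g$ to $g_\mu$. So for both values of $\mu$, this differential corresponds to the differential of $g$.

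The following is the part of \cite[Theorem 3.6.5]{BLLV} that we need. Thanks to \eqref{eq:fil}, it can be proved without computing any constants.

\begin{corollary}\label{cor:skew}
For all $\lambda,\mu$ we have $\Phi_{\lambda\mu}(\BF_{\lambda,\mu,1})=0$, and
\[ \Phi_{\lambda\alpha}(\BF_{\lambda,\beta,1})=-\Phi_{\lambda\beta}(\BF_{\lambda,\alpha,1}),\qquad
   \Phi_{\alpha\mu}(\BF_{\beta,\mu,1})=-\Phi_{\beta\mu}(\BF_{\alpha,\mu,1}). \]
Up to units of $\Frac\cH$, these two elements are $L_p(f_\lambda,g)$ and $L_p(g_\mu,f)$.
\end{corollary}

\begin{proof}
The vanishing follows from (i) and the functoriality of the regulator.

Fix $t\ge0$. By (iii), the two functions $r\mapsto\Lgeom(\cF,\cG)(r,k_g,r-t)$ given by $\mu=\alpha$ and $\mu=\beta$ agree at all large integers $r$ in the disc of $\cF$. They therefore agree at $r=k_f$. So $L_{\lambda\alpha}$ and $L_{\lambda\beta}$ agree at $\chi^{k_f-t}$ for every $t\ge0$, and are equal. (This density argument is taken from \cite[\S3.6]{BLLV}.)

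By \eqref{eq:fil} we may take $\omega_g=v_{g,\alpha}-v_{g,\beta}$. Then (ii), functoriality and the twisting formula give
\[ (\Phi_{\lambda\alpha}-\Phi_{\lambda\beta})(\BF_{\lambda,\mu,1})=\nabla(\nabla-1)\cdots(\nabla-k_g)\,u_\lambda^{-1}L_{\lambda\mu}. \]
The right side is independent of $\mu$. The left side is $-\Phi_{\lambda\beta}(\BF_{\lambda,\alpha,1})$ for $\mu=\alpha$, and $\Phi_{\lambda\alpha}(\BF_{\lambda,\beta,1})$ for $\mu=\beta$. This proves the first relation.

For the second, exchange $f$ and $g$. By the symmetry of the Rankin--Iwasawa classes from which they are interpolated \cite[\S5.2]{KLZ}, this multiplies the four classes $e_\eta\BF_{\lambda,\mu,1}$ by a common sign.
\end{proof}

\section{Tame norms and locally split extensions}\label{S:tame}

In this section $S$ is any finite set of primes containing $p$.

\subsection{Review of class field theory}
We need two classical facts. Since $p$ is odd and $\ZZ[1/S]$ is principal, $H^2(G_S,\mu_{p^n})$ is the $p^n$-torsion of the Brauer group of $\ZZ[1/S]$. The local invariants therefore give an exact sequence \cite[(8.3.11)]{NSW}
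\begin{equation}\label{eq:brauer}
 0\lra H^2(G_S,\mu_{p^n})\lra\bigoplus_{q\in S}\ZZ/p^n\xrightarrow{\ \mathrm{sum}\ }\ZZ/p^n.
\end{equation}
In particular, a class which vanishes at all but one of the primes in $S$ is zero.

Secondly, if $a\in H^1(\QQ_q,\mu_{p^n})=\QQ_q^\times/p^n$ and $\psi\colon G_{\QQ_q}\to\ZZ/p^n$ is an unramified character, then by \cite[XIV, \S1]{SerreLF}
\begin{equation}\label{eq:symbol}
 \inv_q(a\cup\psi)=\pm\ord_q(a)\,\psi(\Frob_q).
\end{equation}
Both statements extend to coefficients in $\cO/p^n$ by linearity, and to coefficients in $E$ by passing to the limit.

\subsection{Lifting a tame norm}

\begin{defn}\label{def:tame}
Let $W$ be an $E$-linear representation of $G_S$. A class $b\in H^1(G_S,W)$ is a \emph{tame norm} if there is a stable lattice $U\subset W$ such that, for every prime $\ell\notin S$, the class $P_\ell(W)\,b$ lies in the image of
\[ \cor\colon H^1(\QQ(\mu_\ell),U)\lra H^1(G_{S\cup\{\ell\}},W). \]
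\end{defn}

If one lattice $U$ has this property, then so does any larger one.

\begin{proposition}\label{prop:key}
Let $0\to E(1)\to X\to W\to0$ be an extension of representations of $G_S$ which splits over $G_{\QQ_q}$ for every $q\in S$, and suppose that $H^0(G_S,W)=0$. Then every tame norm $b\in H^1(G_S,W)$ lifts to a cocycle $x\colon G_S\to X$ such that
\begin{equation}\label{eq:key}
 \det(1-\sigma\mid W)\cdot x(\sigma)\in(\sigma-1)X\qquad\text{whenever }\chi(\sigma)=1.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the lift.} For $q\in S$, fix a $G_{\QQ_q}$-equivariant retraction $r_q\colon X\to E(1)$. The obstruction to lifting $b$ lies in $H^2(G_S,E(1))$ and vanishes at every $q\in S$. It is zero by \eqref{eq:brauer}, so there is a lift $x$. After subtracting from $x$ an $E$-linear combination of the Kummer classes of the primes in $S$, we have
\begin{equation}\label{eq:unit}
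 \ord_q\big(r_q(\loc_qx)\big)=0\qquad\text{for all }q\in S.
\end{equation}

Choose a stable lattice $M\subset X$ which contains the values of the cocycle $x$, and whose image $U\subset W$ is large enough for Definition \ref{def:tame}. Adding to $M$ a large lattice of $E(1)$, we may suppose that $r_q(M)\subset M$ for all $q\in S$. With $M_1=M\cap E(1)\cong\cO(1)$, the sequence
\[ 0\lra M_1\lra M\lra U\lra0 \]
is then split at $q$ by $r_q$. The group $H^0(G_S,W/U)$ is finite; let $d$ be its order. It kills the kernel of $H^1(G_{S\cup\{\ell\}},U)\to H^1(G_{S\cup\{\ell\}},W)$. Hence, for every $\ell\notin S$, the image of $dP_\ell(W)\,x$ in $H^1(G_{S\cup\{\ell\}},U)$ is a corestriction from $\QQ(\mu_\ell)$.

\emph{Step 2: reciprocity.} Let $n\ge1$, let $\ell\notin S$ be a prime with $\ell\equiv1\bmod p^n$, and choose a surjection $\psi\colon\Gal(\QQ(\mu_\ell)/\QQ)\to\ZZ/p^n$. Put $y=dP_\ell(W)\,x\bmod p^n$. We claim that
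\[ y\cup\psi=0\quad\text{in }H^2(G_{S\cup\{\ell\}},M/p^n). \]
Since $\psi$ is trivial over $\QQ(\mu_\ell)$, the projection formula shows that $y\cup\psi$ maps to zero in the cohomology of $U/p^n$. So it is the image of some $A\in H^2(G_{S\cup\{\ell\}},M_1/p^n)$. At $q\in S$ the character $\psi$ is unramified, and
\[ \loc_qA=r_q(\loc_qy)\cup\psi=0 \]
by \eqref{eq:symbol} and \eqref{eq:unit}. Now \eqref{eq:brauer}, for the set $S\cup\{\ell\}$, gives $A=0$. This proves the claim.

\emph{Step 3: localisation at $\ell$.} The field $\QQ_\ell$ contains $\mu_{p^n}$, and $\psi$ is totally ramified at $\ell$. So $\loc_\ell\psi$ is the Kummer character of an element whose valuation is prime to $p$. Let $\theta\colon M/p^n\to\ZZ/p^n$ be any homomorphism killing the image of $\Frob_\ell-1$. Then $\theta\circ y$ is an unramified character of $G_{\QQ_\ell}$, whose cup product with $\loc_\ell\psi$ vanishes by Step 2. By \eqref{eq:symbol}, $\theta(y(\Frob_\ell))=0$. Since $\theta$ is arbitrary,
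\[ dP_\ell(W)\,x(\Frob_\ell)\in(\Frob_\ell-1)M+p^nM. \]

\emph{Step 4: the limit.} Let $\chi(\sigma)=1$. By Chebotarev's theorem there is a Frobenius element $\Frob_\ell$, with $\ell\equiv1\bmod p^n$, which acts as $\sigma$ on $M/p^n$ and satisfies $x(\Frob_\ell)\equiv x(\sigma)\bmod p^nM$. Then $P_\ell(W)\equiv\det(1-\sigma\mid W)\bmod p^n$, so
\[ d\det(1-\sigma\mid W)\,x(\sigma)\in(\sigma-1)M+p^nM. \]
This holds for all $n$, and $(\sigma-1)M$ is closed, so \eqref{eq:key} follows.
\end{proof}

\subsection{Proof of Theorem \ref*{thm:B}}
Suppose that the localisation map is not injective. A non-zero element of its kernel is a non-split extension $0\to E(1)\to X\to W\to0$ which splits at every $q\in S$. By (a) we have $H^0(G_S,W)=0$. Let $b$ be any tame norm, and $x$ a lift as in Proposition \ref{prop:key}. We shall show that $b=0$, contrary to hypothesis.

Let $N$ be the kernel of $G_S\to\GL(X)$. For $\nu\in N$, the element $\nu\gamma$ acts on $X$ as $\gamma$ does, and $\chi(\nu\gamma)=1$. Applying \eqref{eq:key} to $\nu\gamma$ and to $\gamma$, we get
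\[ x(\nu)=x(\nu\gamma)-x(\gamma)\in(\gamma-1)X. \]
Since $x(\sigma\nu\sigma^{-1})=\sigma x(\nu)$, the $E$-span $Y$ of $x(N)$ is a subrepresentation of $X$, and it lies in $(\gamma-1)X$. Now $\gamma-1$ is zero on $E(1)$ and invertible on $W$, so $(\gamma-1)X\cap E(1)=0$. Thus $Y$ injects into the irreducible representation $W$. If $Y$ were non-zero, it would split the extension. Hence $x(N)=0$, and $b$ is represented by a cocycle, again written $b$, on the $p$-adic Lie group $G=G_S/N\subset\GL(X)$.

Since $1$ is an eigenvalue of $\delta$ on $\End_E(W)$, condition (b) makes $\delta-1$ invertible on $W$. Changing $b$ by a coboundary, we may suppose that $b(\delta)=0$. Then
\[ b(\delta\sigma\delta^{-1})=\delta\,b(\sigma)\qquad\text{for all }\sigma\in G. \]
The map $\sigma\mapsto(b(\sigma),\sigma)$ is a continuous homomorphism $G\to W\rtimes G$ of $p$-adic Lie groups, so it is analytic. The derivative of $b$ is thus a $\Qp$-linear, $\delta$-equivariant map $\Lie G\to W$.

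The algebra $\Lie G$ lies in the space of endomorphisms of $X$ preserving $E(1)$. This space has a $\delta$-stable filtration with graded pieces $W^*(1)$, $\End_E(W)$ and $E$. By (b), the derivative is therefore zero. So the homomorphism above agrees with $\sigma\mapsto(0,\sigma)$ on an open subgroup. Restriction to an open subgroup is injective on $H^1(G,W)$, and we conclude that $b=0$.\qed

\section{The rank 2 Beilinson--Flach element}

From now on $V$ is assumed to be absolutely irreducible.

\subsection{The rank of Iwasawa cohomology}

\begin{lemma}\label{lem:gamma}
There is an element $\gamma\in G_{\Qab}$ such that $\gamma-1$ is invertible on $V$. In particular $H^0(\Qab,V)=0$.
\end{lemma}

\begin{proof}
An element of $G_{\Qab}$ has determinant $1$ on $V_f^*$ and on $V_g$. Let its eigenvalues there be $s^{\pm1}$ and $t^{\pm1}$. It has the eigenvalue $1$ on $V=\Hom(V_g,V_f^*)$ only if $s=t^{\pm1}$. So if the lemma fails, $V_f^*$ and $V_g$ have the same character on $G_{\Qab}$. Being restrictions of irreducible representations to a normal subgroup, they are semisimple there, and hence isomorphic. Then $G_{\Qab}$ fixes a non-zero vector of $V$, and so fixes all of $V$ by irreducibility. This is impossible, as an abelian group has no absolutely irreducible representation of dimension 4.
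\end{proof}

\begin{proposition}\label{prop:rank}
Let $\eta$ be a character of $\Delta$. Suppose that $L=e_\eta\Phi_{\lambda'\mu'}(\BF_{\lambda,\mu,1})$ is non-zero for some pairs $(\lambda,\mu)$ and $(\lambda',\mu')$. Then $e_\eta\HIw$ has rank at most $2$ over $e_\eta\Lambda$.
\end{proposition}

\begin{proof}
Choose $\delta\in G_S$ such that $u=\chi(\delta)$ has infinite order. For all but finitely many integers $j$ with $\chi^j|_\Delta=\eta$, the following hold, where $W=V(-j)$.
\begin{itemize}
 \item We have $L(\chi^j)\neq0$.
 \item We have $H^0(\QQ_q,W^*(1))=0$ for all $q\in S$. Indeed, the powers of $\chi$ are distinct on $G_{\QQ_q}$, and only finitely many can occur in $V^*$.
 \item Condition (b) of Theorem \ref{thm:B} holds. Indeed, the eigenvalues of $\delta$ on $W$, $\End_E(W)$ and $W^*(1)$ are obtained from fixed finite sets by multiplying by $u^{-j}$, $1$ and $u^{1+j}$ respectively.
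\end{itemize}
Fix such a $j$. The class $b=\BF_{\lambda,\mu,1}(\chi^j)$ is non-zero, by the first condition and \eqref{eq:control}. By Lemma \ref{lem:gamma}, condition (a) holds and Theorem \ref{thm:norm} applies, so $b$ is a tame norm. Theorem \ref{thm:B} now shows that localisation at $S$ is injective on $H^1(G_S,W^*(1))$.

By Poitou--Tate duality \cite[(8.6.7)]{NSW}, this is equivalent to the injectivity of $H^2(G_S,W)\to\bigoplus_{q\in S}H^2(\QQ_q,W)$. The target is dual to $\bigoplus_qH^0(\QQ_q,W^*(1))=0$. So $H^2(G_S,W)=0$, and also $H^0(G_S,W)=0$. Tate's Euler characteristic formula \cite[(8.7.4)]{NSW} then says that $H^1(G_S,W)$ has the same dimension as the $(-1)$-eigenspace of complex conjugation on $W$. This is $2$, because $V_f$ and $V_g$ are odd. The rank of a finitely generated module over a domain is at most the dimension of any fibre, so the result follows from \eqref{eq:control}.
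\end{proof}

\subsection{Proof of Theorem \ref*{thm:A}}
The ring $\Frac\cH$ is the product of the fields $K=\Frac(e_\eta\cH)$, and exterior powers commute with base change. We may therefore work in one vector space $H=K\otimes_\Lambda\HIw$ at a time.

View the pairs $(\lambda,\mu)$ as the vertices of a square, two being adjacent if they differ in one entry. Corollary \ref{cor:skew} attaches one of the functions \eqref{eq:four} to each edge. Three edges carrying non-zero-divisors form a path through all four vertices. Number the vertices $1,\dots,4$ along this path, and write $B_i\in H$ and $\Phi_i\colon H\to K$ for the corresponding classes and functionals. The corollary says that $\Phi_i(B_i)=0$ for all $i$, and that
\[ L_i\coloneqq\Phi_{i+1}(B_i)=-\Phi_i(B_{i+1})\neq0\qquad(i=1,2,3). \]
In particular $\Phi_i$ and $\Phi_{i+1}$ are linearly independent. By Proposition \ref{prop:rank} we have $\dim H\le2$, so they form a basis of the dual of $H$. Put
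\[ \BF_1=L_1^{-1}\,B_1\wedge B_2. \]
Then $\Phi_1(\BF_1)=B_1$. Suppose that $\Phi_i(\BF_1)=B_i$ for some $i\le3$. The vectors $\Phi_{i+1}(\BF_1)$ and $B_{i+1}$ are both killed by $\Phi_{i+1}$. Since contractions anticommute, we also have
\[ \Phi_i\big(\Phi_{i+1}(\BF_1)\big)=-\Phi_{i+1}(B_i)=\Phi_i(B_{i+1}). \]
Hence $\Phi_{i+1}(\BF_1)=B_{i+1}$, and all four identities follow by induction.

The element $\BF_1$ is unique, because $\bigwedge^2H$ is a line on which contraction with $\Phi_1$ is non-zero. The last assertion of the theorem follows by applying two contractions to $\BF_1$ in either order.\qed

\end{document}
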